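# Constant curvature metrics for Markov chains on general state spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Wasserstein eigendistance of a Markov chain is a pseudo-metric of constant coarse Ricci curvature. Völlering proved that eigendistances exist on compact spaces, under two assumptions which together force the space to be finite. We prove existence on general Polish spaces. Under a Doeblin-type condition we give a necessary and sufficient criterion, and we identify the resulting curvature as the supremum of the lower curvature bounds of all metrics. On non-compact spaces a Harnack-type condition yields a half-line of curvatures, including every $\kappa\le0$. This covers all irreducible locally finite chains on infinite sets. An example shows that both theorems fail in their borderline cases. We also treat continuous time, and show that algebraic irreducibility does not imply uniqueness.

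## 1 Introduction

Ollivier's coarse Ricci curvature [13] compares the Wasserstein distance between two transition probabilities with the distance between their starting points. It depends on a metric, and a Markov chain rarely comes with a preferred one. Völlering [15] proposed to let the chain choose its metric by requiring the curvature to be constant, and called the solutions Wasserstein eigendistances. His main theorem [15, Theorem 2.5] provides one when the space is compact and the kernel is non-degenerate and continuous in total variation. Non-compact spaces, negative curvature and continuous time are posed as open problems in [15, Section 6].

Later work has concentrated on a related problem for graphs, where one looks for edge weights with constant curvature along edges. See [10] for finite graphs, [5] for cycles, [2] for finite trees, and [7] for a flow with prescribed curvature on infinite graphs. We know of no extension of the existence theorem of [15] itself.

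In Section 2 we replace all three of its hypotheses. Theorem 2.3 needs neither compactness nor continuity and gives an eigendistance of optimal curvature. Theorem 2.6 gives a half-line of curvatures on non-compact spaces. Section 3 discusses when eigendistances are proper metrics and contains a counterexample to the uniqueness theorem of [15]. Examples follow in Section 4 and continuous time in Section 5. Section 6 describes the origin of the methods and what remains open. The longer proofs are in Section 7.

## 2 Wasserstein eigendistances

Let $E$ be a Polish space with at least two points and $(P^x)_{x\in E}$ the Borel transition kernel of a Markov chain $(X_t)$. We write $\nu(f)=\int f\,d\nu$ and $Pf(x)=P^x(f)$. The kernel is *strong Feller* if $Pf$ is continuous for all bounded Borel $f$.

To avoid measurability problems we work in the class $\mathcal M$ of extended pseudo-metrics of the form
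$$\rho(x,y)=\sup_{k\in\mathbb N}|f_k(x)-f_k(y)|,\qquad f_k:E\to\mathbb R\text{ Borel}.$$
It contains every finite Borel pseudo-metric for which $E$ is separable, hence every continuous one: take $f_k=\rho(z_k,\cdot)$ with $(z_k)$ dense. For Borel $V:E\to[0,\infty)$ it also contains
$$D_V(x,y)=\mathbf 1_{x\ne y}\,(V(x)+V(y)),$$
which is generated by the functions $V\cdot(2\mathbf 1_O-1)$ with $O$ in a countable base. A *metric* is an element of $\mathcal M$ which is finite and positive off the diagonal. We call $\rho$ *$V$-bounded* if $\rho\le CD_V$ for some constant $C$.

Let $\mathcal P_{x,y}$ be the set of couplings of $P^x$ and $P^y$, and put
$$W\rho(x,y)=\inf_{\pi\in\mathcal P_{x,y}}\pi(\rho).$$
By Lemma 7.1, $W$ maps $\mathcal M$ into itself. The inequality $W\rho\le(1-\kappa)\rho$ says that $\rho$ has coarse Ricci curvature at least $\kappa$.

**Definition 2.1.** An *eigendistance* with eigenvalue $\lambda>0$, or with curvature $\kappa=1-\lambda$, is a finite non-zero $\rho\in\mathcal M$ with $W\rho=\lambda\rho$. The *optimal curvature* of $P$ is $\kappa_*=1-\lambda_*$, where
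$$\lambda_*=\inf\{\lambda>0: W\rho\le\lambda\rho\text{ for some metric }\rho\}.$$
For a metric $d$, we write $\lambda_*(d)$ for the same infimum taken over metrics with $d\le\rho\le Cd$ for some $C$.

The discrete metric shows that $\kappa_*\in[0,1]$. As observed in [15], if $W\rho=\lambda\rho$ then $\rho^{1/p}$ solves the corresponding $p$-Wasserstein equation with eigenvalue $\lambda^{1/p}$. Our existence results therefore give $p$-Wasserstein eigendistances for all $p\in[1,\infty)$.

In [15] the space is compact, $x\mapsto P^x$ is continuous in total variation, and $W\rho_n\to0$ is assumed to imply $\rho_n\to0$ for pseudo-metrics $\rho_n\le1$. The proof uses this last condition in the supremum norm.

**Proposition 2.2.** *Under these assumptions $E$ is finite.*

*Proof.* Suppose $z_1,z_2,\dots$ are distinct, and let $\rho_n(x,y)=|\mathbf 1_{z_n}(x)-\mathbf 1_{z_n}(y)|$. Then $\|\rho_n\|_\infty=1$, while $\|W\rho_n\|_\infty\le\sup_xP^x(\{z_n,z_{n+1},\dots\})$. The right-hand side tends to $0$ by Dini's theorem. ∎

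We use instead a condition on the part of the kernel which exceeds a fixed measure.

**Assumption 1.** There are a Borel function $V:E\to[1,\infty)$, a measure $\mu$ with $\mu(V)<\infty$, and $\theta\ge0$ such that
$$(P^x-\mu)^+(V)\le\theta\,V(x)\qquad\text{for all }x\in E.$$

Every kernel satisfies this with $V=1$, $\mu=0$ and $\theta=1$. What matters is the size of $\theta$.

**Theorem 2.3 (Existence at the optimal curvature).** *Under Assumption 1 the following are equivalent.*

*(a) $\lambda_*>\theta$.*

*(b) Some non-zero $V$-bounded $\rho\in\mathcal M$ satisfies $W\rho\ge\lambda\rho$ with $\lambda>\theta$.*

*(c) There is a $V$-bounded eigendistance with eigenvalue larger than $\theta$.*

*In this case there is a $V$-bounded eigendistance of curvature $\kappa_*$, no $V$-bounded eigendistance has smaller curvature, and $\lambda_*(D_V)=\lambda_*$.*

Condition (b) holds if $P$ has a non-constant complex eigenfunction $h$ with $|h|\le V$ and eigenvalue of modulus larger than $\theta$: take $\rho(x,y)=|h(x)-h(y)|$. For reversible chains there is another criterion.

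**Proposition 2.4.** *Suppose Assumption 1 holds and $P$ is reversible for a probability measure $\nu$ with $\nu(V)<\infty$. Then the norm of $P$ on the mean-zero functions in $L^2(\nu)$ is at most $\max(\lambda_*,\theta)$. In particular (a) holds if this norm exceeds $\theta$.*

On compact spaces we obtain the exact substitute for non-degeneracy.

**Corollary 2.5.** *Let $E$ be compact and $P$ strong Feller. Every bounded eigendistance is continuous. One exists if and only if $\kappa_*<1$, and then there is one of curvature $\kappa_*$. This is the case whenever $P$ has a reversible probability measure under which the chain is not i.i.d.*

This contains [15, Theorem 2.5]. There $E$ is finite and non-degeneracy gives $\|W\rho\|_\infty\ge c\|\rho\|_\infty$ with $c>0$, so $\lambda_*\ge c$. The version with a prescribed upper bound $\bar\rho$ follows by passing to the chain on $E/\{\bar\rho=0\}$, which satisfies the same inequality.

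On non-compact spaces there are many more eigendistances. The next assumption refers to a given $\lambda>0$.

**Assumption 2.** The space $E$ is locally compact, and there is $o\in E$ such that, with $\mu_m=\sum_{t=1}^m\mathbb P_o(X_t\in\cdot)$, every compact $L\subset E$ has the following properties.

(a) (escape) $\mu_m(E\setminus L)>0$ for some $m$.

(b) (domination) There are $a\in[0,\lambda)$, $m\in\mathbb N$ and a continuous $g\ge0$ vanishing at infinity such that $P^x\le a\delta_x+g\mu_m$ for all $x\in L$.

**Theorem 2.6 (Existence on non-compact spaces).** *Let Assumption 2 hold for $\lambda$. Suppose that for every $\lambda'>\lambda$ some lower semicontinuous metric $\bar\rho$, bounded on compact sets, satisfies $W\bar\rho\le\lambda'\bar\rho$. Then there is an eigendistance with eigenvalue $\lambda$. It is bounded on compact sets, and it is continuous if $P$ is strong Feller.*

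Both hypotheses persist when $\lambda$ increases. For $\lambda\ge1$ the discrete metric can serve as $\bar\rho$, so no curvature information is needed.

Call a chain on a countable discrete space *locally finite* if each $P^x$ has finite support. If it is also irreducible and $E$ is infinite, Assumption 2 holds with $a=0$. This gives:

**Corollary 2.7.** *An irreducible locally finite chain on a countably infinite set has an eigendistance of curvature $\kappa$ for every $\kappa\le\kappa_*$ with $\kappa<1$. In particular it has one of curvature zero and one of every negative curvature.*

The last result of this section allows the measures $P^x$ to be mutually singular.

**Theorem 2.8.** *Let $(E,d)$ be compact, and suppose that $\operatorname{Lip}_d(Pf)\le\theta\operatorname{Lip}_d(f)+C\operatorname{osc}(f)$ for all Lipschitz $f$. If $\lambda_*(d)>\theta$, there is an eigendistance $\rho\le d$ with eigenvalue $\lambda_*(d)$.*

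## 3 Algebraic irreducibility

In general one has to allow pseudo-metrics. Take two independent spins which flip with probabilities $q_1<q_2<\frac12$. The first spin shows that $\lambda_*\ge1-2q_1$. But $W$ multiplies the largest distance between states with the same first spin by at most $1-2q_2$. So no eigendistance is a metric.

Following [15], call $P$ *algebraically irreducible* if the following holds: a continuous map $\phi$ from $E$ to a Polish space, for which $P^x\circ\phi^{-1}$ depends only on $\phi(x)$, is constant or injective.

**Theorem 3.1.** *Let $P$ be algebraically irreducible. Then every continuous eigendistance is a metric. Moreover:*

*(a) If $E$ is compact and $P$ is strong Feller, every bounded eigendistance has curvature $\kappa_*$.*

*(b) If $E$ is countably infinite and $P$ is irreducible and locally finite, a metric of constant curvature $\kappa<1$ exists if and only if $\kappa\le\kappa_*$.*

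*Proof.* The first claim follows as in [15, Proposition 3.1]. Let $\phi$ map $E$ into the completion of $E/\{\rho=0\}$. If $\phi(x)=\phi(y)$, then $W\rho(x,y)=0$, and so $P^x\circ\phi^{-1}=P^y\circ\phi^{-1}$. Since $\rho\ne0$, the map $\phi$ is injective.

By definition a metric has constant curvature at most $\kappa_*$. Part (a) now follows from Theorem 2.3 and Corollary 2.5, whose proof shows that $\theta$ can be taken arbitrarily small with $V=1$. Part (b) follows from Corollary 2.7. ∎

Part (b) describes the typical case. On any infinite connected locally finite graph, consider a chain which stays put or moves to a neighbour. Suppose the jump probabilities along the oriented edges are linearly independent over $\mathbb Q$. If a fibre $A$ of $\phi$ contains two points, then $P^x(E\setminus A)=P^y(E\setminus A)$ for all $x,y\in A$. By independence these numbers vanish, so $A=E$. Thus such a chain has a proper metric of constant curvature $\kappa$ for every $\kappa\le0$.

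In (a) the curvature is unique, but the metric need not be.

**Example 3.2.** On $\mathbb Z/5\mathbb Z$ let $P^x=\frac12\delta_{x+1}+\frac12\nu$ with $\nu$ uniform. For a map $\phi$ as above, $\phi(x)=\phi(y)$ implies $\phi(x+1)=\phi(y+1)$. Since $5$ is prime, $P$ is algebraically irreducible. On the other hand $W\rho(x,y)=\frac12\rho(x+1,y+1)$. So the discrete metric and the graph distance of the cycle are both eigendistances of curvature $\frac12$.

Hence [15, Theorem 3.8], which asserts uniqueness up to scaling, does not hold as stated. Its proof uses that algebraic irreducibility makes every symmetric coupling irreducible. This fails here for the coupling which preserves $x-y$. We use neither statement.

## 4 Examples

### 4.1 Square integrable densities

Let $P^x=p(x,\cdot)\nu$ for a probability measure $\nu$. Suppose $q(x)=\|p(x,\cdot)\|_{L^2(\nu)}$ is finite everywhere and belongs to $L^2(\nu)$. No continuity is assumed.

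Given $\theta>0$, choose $N$ so that the kernel $R^x=(p(x,\cdot)-N)^+\nu$ has Hilbert–Schmidt norm at most $\theta/2$. Then $V=\sum_{k\ge0}\theta^{-k}R^k1$ lies in $L^2(\nu)$, and
$$V=1+\theta^{-1}RV\le1+\theta^{-1}q\,\|V\|_{L^2(\nu)}<\infty .$$
So Assumption 1 holds with $\mu=N\nu$. As $\theta$ is arbitrary, there is an eigendistance of curvature $\kappa_*$ whenever $\kappa_*<1$. By Proposition 2.4 this includes every such chain which is $\nu$-reversible and not i.i.d. under $\nu$.

### 4.2 Chains on $\mathbb R^k$

Let $X_{t+1}=b(X_t)+\xi_{t+1}$, with $b$ continuous and onto and the $\xi_t$ independent standard Gaussians. If $|b|\le B$ on $L$, the density of $P^x$, $x\in L$, is at most $e^{-((|w|-B)^+)^2/2}$.

The law of $b(X_1)$ has full support, so it gives uniformly positive mass to the unit balls centred on the sphere of radius $B+2$. Hence $X_2$ has a continuous positive density which is at least $c\,e^{-(|w|-B-1)^2/2}$ for $|w|\ge B+2$. Assumption 2 follows with $a=0$ and $m=2$.

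Assumption 2 also holds for $\lambda\ge1$ for the Metropolis algorithm with a continuous positive target density and proposals uniform in a ball. Its rejection probability is bounded away from $1$ on compact sets, and $\mu_m$ dominates a multiple of Lebesgue measure on any given bounded set once $m$ is large. Both chains therefore have eigendistances of every curvature $\kappa\le0$.

### 4.3 Chains with infinite memory

On $E=\{0,1\}^{\mathbb N_0}$ let $d(x,y)=\theta^{\min\{i:x_i\ne y_i\}}$ with $\theta\in(0,1)$. The chain prepends the symbol $s$ to $x$ with probability $g_s(x)$, where $g_s$ is Lipschitz. The inequality of Theorem 2.8 holds with $C=\operatorname{Lip}_d(g_1)$.

Suppose the first symbol is always repeated with probability at least $(1+\eta)/2$, where $\eta>\theta$. Then $\sigma=\mathbf 1_{x_0\ne y_0}\le d$ satisfies $W\sigma\ge\eta\sigma$. Iterating gives $\lambda_*(d)\ge\eta$, so there is a continuous eigendistance.

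### 4.4 A chain without eigendistances

On $\mathbb N_0$ let $P^k=\delta_{k-1}$ for $k\ge1$ and $P^0(j)=(j+1)^{-3}/\zeta(3)$. Then
$$W\rho(k+1,k+2)=\rho(k,k+1),\qquad W\rho(0,1)=\sum_jP^0(j)\rho(0,j).$$
If $W\rho\le\lambda\rho$ with $\lambda<1$ and $\rho(0,1)>0$, then $\rho(k,k+1)$ grows exponentially and $W\rho(0,1)=\infty$. This is impossible for finite $\rho$, so $\lambda_*=1$.

An eigendistance would satisfy $\rho(k,k+1)=\lambda^{-k}\rho(0,1)$, hence $\rho(0,1)>0$ and $\lambda\ge1$. But then $\rho(0,j)\le j\rho(0,1)$, which gives
$$\lambda\le\sum_jjP^0(j)=\zeta(2)/\zeta(3)-1<1.$$
So there is no eigendistance at all.

Assumption 1 holds here with $\theta=\lambda_*$, so the strict inequality in Theorem 2.3(a) is needed for existence. Assumption 2 holds except that $g$ is only bounded, so the decay of $g$ is needed in Theorem 2.6.

## 5 Continuous time

Let $(P_t)_{t\ge0}$ be a strongly continuous Feller semigroup on a compact metric space $(E,d)$, and let $T_t$ be the map $W$ of the kernel $P_t$. The duality formula (3) below gives $T_{s+t}\le T_sT_t$, but equality is not to be expected. Following Nisio [12], we use the envelope
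$$S_t\rho=\sup\{T_{t_1}\cdots T_{t_k}\rho:\ k\in\mathbb N,\ t_i\ge0,\ t_1+\dots+t_k=t\}.$$

A coupling $(X_t,Y_t)$ is *co-adapted* if both coordinates are Markov with semigroup $(P_t)$ in a common filtration. If it starts from $(x,y)$, successive conditioning gives $\mathbb E\rho(X_t,Y_t)\ge S_t\rho(x,y)$. Thus $S_t\rho=e^{-\kappa t}\rho$ implies that Wasserstein distances contract at rate $\kappa$, and that no co-adapted coupling does better from any pair of points.

**Theorem 5.1.** *Suppose that $P_t$ is strong Feller for $t>0$ and that $P_1$ has optimal curvature less than $1$. Suppose also that from each $(x,y)$ there is a co-adapted coupling with $\mathbb P(X_1\ne Y_1)\le\omega(d(x,y))$, where $\omega(s)\to0$ as $s\to0$. Then there are a continuous pseudo-metric $\rho\ne0$ and $\kappa\in[0,\infty)$ with*
$$S_t\rho=e^{-\kappa t}\rho\qquad\text{for all }t\ge0.$$
*If a metric $\rho'$ satisfies $T_t\rho'\le e^{-\kappa't}\rho'$ for all $t$, then $\kappa'\le\kappa$.*

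This applies to Brownian motion on every closed connected Riemannian manifold. Corollary 2.5 gives the condition on $P_1$. Kendall [9] and Cranston [3] construct a co-adapted coupling whose distance, until the particles meet, is at most $d(x,y)+2B_t+Ct$, with $B$ a real Brownian motion. This supplies $\omega$.

## 6 Discussion and open problems

### 6.1 Perron–Frobenius theory

Producing an eigenvector from normalised resolvents is a classical device of Krein–Rutman theory. Our resolvent equation $\rho=\sigma+\lambda^{-1}W\rho$ is the one defining bisimulation metrics [4].

General eigenvector theorems and Collatz–Wielandt formulas for monotone homogeneous maps are proved in [11, 1]. When $E$ is compact and $P$ is continuous in total variation, $W$ is a compact map, and the existence part of Corollary 2.5 is close to those results. They require a bound on an essential spectral radius of the nonlinear map. Assumption 1 is a condition of the kind used to bound that of the linear operator $P$, as in [6], and we deduce from it only compactness for pointwise convergence. Also, a Collatz–Wielandt formula concerns $\lambda_*(D_V)$. The passage to all metrics is Lemma 7.5.

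Theorem 2.6 is modelled on the construction of positive eigenvectors of infinite matrices by sending a source to infinity, see Pruitt [14]. For graphs and $\lambda>1$ one could also start from such an eigenvector, in the spirit of [15, Theorem 2.8]. For a recurrent chain and $\lambda\le1$ there is no non-constant one to start from. The moment estimate in our proof and Proposition 2.4 adapt the diameter and spectral gap arguments of [13]. The hypothesis of Theorem 2.8 is the classical Doeblin–Fortet inequality.

### 6.2 Open problems

Assumption 1 concerns one step of the chain, and we do not know whether it suffices to impose it on a power of $P$. We have not treated the infinite particle systems of [15, Section 6.3], or continuous time on non-compact spaces. Example 3.2 reopens the question of uniqueness. Is the eigendistance unique up to scaling for almost every stochastic matrix?

## 7 Proofs

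### 7.1 Properties of $W$

The map $W$ is monotone, positively homogeneous and non-expansive in the supremum norm. For finite $\rho\in\mathcal M$, a point $o$, the function $f=\rho(o,\cdot)$ and $M>0$, the triangle inequality gives
$$\rho\le D_f,\qquad W\rho(x,y)\le Pf(x)+Pf(y),\tag{1}$$
$$\rho\le\rho\wedge2M+D_{f\mathbf 1_{\{f>M\}}}.\tag{2}$$

We use two standard facts. A Borel map from $E$ to a separable metric space is continuous for some finer Polish topology with the same Borel sets [8, Theorem 13.11]. A kernel with $K^x\ll\mu$ has a jointly measurable density, so $x\mapsto K^x$ is a Borel map into the separable space $L^1(\mu)$.

**Lemma 7.1.** *The class $\mathcal M$ is closed under sums, countable suprema and $W$. If $\rho_n\uparrow\rho$ in $\mathcal M$, then $W\rho_n\uparrow W\rho$. The infimum defining $W\rho(x,y)$ is attained by a coupling which puts $P^x\wedge P^y$ on the diagonal.*

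*Proof.* Suprema are clear, and sums follow from $|a|+|b|=\max|a\pm b|$.

Let $\nu,\nu'$ be finite measures of equal mass, and write $\mathcal W_\rho(\nu,\nu')$ for their transport cost. Refine the topology so that the generators of all $\rho_n$ are continuous. The couplings of $\nu$ and $\nu'$ form a weakly compact set on which each $\pi\mapsto\pi(\rho_n)$ is lower semicontinuous. So the infima are attained. The compact sets $\{\pi:\pi(\rho_n)\le\sup_k\mathcal W_{\rho_k}(\nu,\nu')\}$ are nested and non-empty, whence $\mathcal W_{\rho_n}\uparrow\mathcal W_\rho$.

If $\rho$ has finitely many bounded generators, $\mathcal W_\rho$ is the Wasserstein distance between image measures on a cube. The Kantorovich–Rubinstein formula holds there with a countable dense set of test functions. Every $\rho\in\mathcal M$ is an increasing limit of such pseudo-metrics. Hence there is a countable family $\mathcal G$ of bounded Borel functions, $1$-Lipschitz for $\rho$, with
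$$\mathcal W_\rho(\nu,\nu')=\sup_{g\in\mathcal G}|\nu(g)-\nu'(g)|\qquad\text{for all }\nu,\nu'.\tag{3}$$
So $W\rho$ is generated by the functions $Pg$. Finally, (3) depends only on $\nu-\nu'$, so the common part may be left in place. ∎

**Lemma 7.2.** *(a) Let $\sigma\le\bar\rho$ be finite elements of $\mathcal M$ with $W\bar\rho\le\bar\lambda\bar\rho$, and let $\lambda>\bar\lambda\ge0$. Then some $\rho\in\mathcal M$ with $\rho\le\frac{\lambda}{\lambda-\bar\lambda}\bar\rho$ solves $\rho=\sigma+\lambda^{-1}W\rho$.*

*(b) Let $d$ be a metric with $r=\lambda_*(d)\in(0,\infty)$. There are $\lambda_n\downarrow r$, $\varepsilon_n\to0$ and $u_n\in\mathcal M$ with*
$$u_n=\varepsilon_nd+\lambda_n^{-1}Wu_n,\qquad\sup_{x\ne y}\frac{u_n(x,y)}{d(x,y)}=1.\tag{4}$$

*Proof.* (a) Iterate $\rho\mapsto\sigma+\lambda^{-1}W\rho$ starting from $0$. The iterates increase and obey the stated bound. By Lemma 7.1 their limit is a solution.

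(b) Let $\lambda_n$ decrease strictly to $r$. By (a) there is $\rho_n=d+\lambda_n^{-1}W\rho_n$ with $M_n=\sup\rho_n/d<\infty$. Then
$$W\rho_n=\lambda_n(\rho_n-d)\le\lambda_n(1-1/M_n)\rho_n,$$
so $r\le\lambda_n(1-1/M_n)$. This forces $M_n\to\infty$. Take $u_n=\rho_n/M_n$. ∎

The next lemma takes the place of the Arzelà–Ascoli theorem. From now on, partitions are countable and consist of Borel sets.

**Lemma 7.3.** *Let $u_n\in\mathcal M$, $o\in E$ and $f_n=u_n(o,\cdot)$. Suppose that*

*(i) $(f_n)$ is pointwise bounded and uniformly integrable under each $P^x$;*

*(ii) for each $\varepsilon>0$ there is a partition with $\limsup_n\operatorname{diam}_{u_n}A\le\varepsilon$ for every cell $A$.*

*Then along a subsequence $u_n\to u$ and $Wu_n\to Wu$ pointwise, for some finite $u\in\mathcal M$.*

*Proof.* Take a partition $\mathcal Q_j$ for each $\varepsilon=1/j$, and mark a point in every cell. Pass to a subsequence along which $u_n$ converges at all pairs of marked points. If $A,B\in\mathcal Q_j$ have marked points $a,b$, then
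$$\limsup_n\sup_{A\times B}|u_n-u_n(a,b)|\le2/j.$$
So $u_n$ converges everywhere to a finite Borel pseudo-metric $u$, and $\limsup_n\sup_{A\times B}|u_n-u|\le4/j$. The marked points are dense for $u$, so $u\in\mathcal M$.

Fix $x,y$ and put $F_n=f_n+u(o,\cdot)$. By (i) and Fatou's lemma, $(F_n)$ is uniformly integrable under $P^x$ and $P^y$. For a finite union $G$ of cells of $\mathcal Q_j$ and any $\pi\in\mathcal P_{x,y}$,
$$\pi(|u_n-u|)\le\sup_{G\times G}|u_n-u|+\int_{(G\times G)^c}\big(F_n(z)+F_n(w)\big)\,\pi(dz,dw).$$
The domain of integration has measure at most $P^x(G^c)+P^y(G^c)$. The integral therefore tends to $0$ as $G\uparrow E$, uniformly in $n$ and $\pi$. Thus $\limsup_n|Wu_n-Wu|(x,y)\le4/j$ for every $j$. ∎

**Lemma 7.4.** *Let $P$ be strong Feller, $\rho$ an eigendistance and $f=\rho(o,\cdot)$. Suppose $\sup_{x\in L}P^x(f\mathbf 1_{\{f>M\}})\to0$ as $M\to\infty$ for every compact $L$. Then $\rho$ is continuous.*

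*Proof.* Let $\mu_0=\sum_j2^{-j}P^{x_j}$ with $(x_j)$ dense. By the strong Feller property $P^x\ll\mu_0$ for all $x$. Leaving the common mass in place gives $\lambda\rho(x,y)\le|P^x-P^y|(f)$. As $L^1(f\mu_0)$ is separable, so is $(E,\rho)$.

Choose a partition $\mathcal Q$ into sets of $\rho$-diameter at most $\varepsilon$. Let $y_j\to x$ and $L=\{x,y_1,y_2,\dots\}$. Coupling as much mass as possible inside the cells and using (2), we get
$$\lambda\rho(x,y_j)\le\varepsilon+2M\sum_{A\in\mathcal Q}|P^x(A)-P^{y_j}(A)|+2\sup_{z\in L}P^z(f\mathbf 1_{\{f>M\}}).$$
The sum tends to $0$ by the strong Feller property and Scheffé's lemma. As $\varepsilon$ and $M$ are arbitrary, $\rho(x,y_j)\to0$. Joint continuity follows from the triangle inequality. ∎

### 7.2 Proof of Theorem 2.3 and its consequences

Under Assumption 1 we split $P^x=K^x+R^x$, where $K^x=P^x\wedge\mu$. Thus $K^x\le\mu$ and $RV\le\theta V$.

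A metric need not dominate any multiple of $D_V$. The next proof shows that it can be enlarged to one that does, with almost no loss of curvature.

**Lemma 7.5.** *If $\sigma\in\mathcal M$ is non-zero and $V$-bounded and $W\sigma\ge\ell\sigma$, then $\ell\le\max(\lambda_*,\theta)$.*

*Proof.* Fix $s>\max(\lambda_*,\theta)$, a metric $\rho$ with $W\rho\le s\rho$, and $\delta>0$. Put $c=\mu(V)$, and choose $\varepsilon>0$ with $\varepsilon(1+c/\delta)\le\delta$. Let $\beta(x,y)=|K^x-K^y|(V)$, so that $\beta\le c$. Refine the topology so that $x\mapsto K^x\in L^1(V\mu)$ and the generators of $\rho$ are continuous. Then $\beta$ is continuous and $\rho$ is lower semicontinuous.

The measure $\sum_{k\ge0}s^{-k}\mu R^k$ is finite, because $R^k1\le\theta^kV$. Choose $L$, compact in the new topology, whose complement has mass at most $\varepsilon$ for this measure. The function $U=\sum_{k\ge0}s^{-k}R^k\mathbf 1_{L^c}$ is finite and satisfies
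$$U\ge1\text{ on }L^c,\qquad PU\le\mu(U)+RU\le\varepsilon+sU.$$

The compact set $\{\beta\ge\varepsilon\}\cap L^2$ avoids the diagonal, so $\rho$ is bounded away from $0$ on it. Hence $\beta\le\varepsilon+C\rho$ on $L^2$ for some $C$. It follows that
$$\beta\le\varepsilon D_V+C\rho+cD_U\qquad\text{on }E\times E.$$

For $x\ne y$, let $\pi\in\mathcal P_{x,y}$ be optimal for $\rho$ and put $P^x\wedge P^y$ on the diagonal. With the right-hand sides evaluated at $(x,y)$,
$$\begin{aligned}
\pi(D_V)&\le|P^x-P^y|(V)\le\theta D_V+\beta\le(\theta+\varepsilon)D_V+cD_U+C\rho,\\
\pi(D_U)&\le sD_U+\varepsilon D_V,\\
\pi(\rho)&\le s\rho.
\end{aligned}$$
So the metric $\tilde\rho=D_V+\frac c\delta D_U+\frac C\delta\rho$ satisfies
$$W\tilde\rho\le\Big(\theta+\varepsilon+\frac{c\varepsilon}\delta\Big)D_V+(s+\delta)\Big(\frac c\delta D_U+\frac C\delta\rho\Big)\le(s+\delta)\tilde\rho.$$

We may assume $\ell>0$. Since $\sigma\le C'\tilde\rho$, we get $\ell^n\sigma\le W^n\sigma\le C'(s+\delta)^n\tilde\rho$ for all $n$. Hence $\ell\le s+\delta$. ∎

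*Proof of Theorem 2.3.* Let $r=\lambda_*(D_V)$. It is finite, since $WD_V\le(\mu(V)+\theta)D_V$, and $r\ge\lambda_*$. We claim that if $r>\theta$, then there is an eigendistance $u\le D_V$ with eigenvalue $r$.

Together with Lemma 7.5 the claim gives, in all cases,
$$\lambda_*\le\lambda_*(D_V)\le\max(\lambda_*,\theta).\tag{5}$$
So (a) implies that $r=\lambda_*$ is an eigenvalue, and hence (c). Clearly (c) implies (b). Lemma 7.5 shows that (b) implies (a), and that no $V$-bounded eigendistance then has an eigenvalue above $\lambda_*$.

To prove the claim, take $u_n$ as in (4) with $d=D_V$. Fix $o\in E$ and let $f_n=u_n(o,\cdot)\le V+V(o)$. Condition (i) of Lemma 7.3 holds.

*Step 1: condition (ii).* Call $\alpha>0$ admissible if there are a partition $\mathcal Q$ and numbers $\alpha_n\ge0$ with $\limsup\alpha_n\le\alpha$, such that $u_n\le\alpha_nD_V$ on $A\times A$ for all $A\in\mathcal Q$. The value $1$ is admissible. We show that if $\alpha$ is admissible, so is $(\theta\alpha+\eta)/r$ for every $\eta>0$.

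Refine $\mathcal Q$ so that $v_A=\sup_AV\le2\inf_AV$ for each cell. Then $\sum_Av_AR^x(A)<\infty$, and $x\mapsto(K^x,(R^x(A))_A)$ is a Borel map into the separable space $L^1(V\mu)\oplus\ell^1(v)$. So there is a partition $\mathcal Q'$ such that any $x,y$ in the same cell satisfy
$$|K^x-K^y|(V)+\sum_{A\in\mathcal Q}v_A|R^x(A)-R^y(A)|\le\eta.$$

Couple $P^x$ and $P^y$ for such $x\ne y$ in three parts.

- Put $K^x\wedge K^y$ on the diagonal, at no cost.
- For each $A\in\mathcal Q$, scale $R^x|_A$ and $R^y|_A$ down to the mass $R^x(A)\wedge R^y(A)$ and couple them inside $A\times A$. The total $u_n$-cost is at most $\alpha_n(RV(x)+RV(y))\le\alpha_n\theta D_V(x,y)$.
- Couple the two remainders arbitrarily. Their $V$-integrals add up to at most $\eta$, and $u_n\le D_V$, so the cost is at most $\eta$.

By (4), on each cell of $\mathcal Q'$,
$$u_n\le\big(\varepsilon_n+(\theta\alpha_n+\eta)/\lambda_n\big)D_V,$$
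as required. Since $\theta<r$, every $\alpha>0$ is admissible. To obtain (ii), use on the set $\{2^k\le V<2^{k+1}\}$ a partition belonging to $\alpha=2^{-k-2}\varepsilon$.

Lemma 7.3 now gives a subsequence with $u_n\to u$, where $u\le D_V$ and $Wu=ru$.

*Step 2: the limit is not zero.* Suppose $u=0$, and let $b_n=\sup f_n/V\le1+V(o)$. By (1) we have $u_n\le b_nD_V$, so $b_n\ge1$ by (4). Again by (1) and (4),
$$f_n(x)\le\varepsilon_n(V(x)+V(o))+\lambda_n^{-1}\big(\mu(f_n)+\theta b_nV(x)+Pf_n(o)\big).$$
By dominated convergence $\mu(f_n)$ and $Pf_n(o)$ tend to $0$. Dividing by $V(x)$ and taking the supremum gives $b_n\le(\theta/r)b_n+o(1)$. This contradicts $b_n\ge1$. ∎

*Proof of Proposition 2.4.* Let $\lambda>\max(\lambda_*,\theta)$. By (5) there is $\rho$ with $D_V\le\rho\le CD_V$ and $W\rho\le\lambda\rho$. A Borel function $f$ with $|f|\le1$ and $\nu(f)=0$ is $1$-Lipschitz for $\rho$. So
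$$|P^nf(x)|\le\int|P^nf(x)-P^nf(y)|\,\nu(dy)\le C\lambda^n(V(x)+\nu(V)).$$
Hence $\nu(fP^{2n}f)=O(\lambda^{2n})$, and the spectral measure of $f$ is carried by $[-\lambda,\lambda]$. Multiples of such $f$ are dense among the mean-zero functions. ∎

*Proof of Corollary 2.5.* Continuity is Lemma 7.4. Let $\mu_0$ be as in its proof. We claim that $\sup_xP^x(A)\to0$ as $\mu_0(A)\to0$. It suffices to consider sets with $\mu_0(A_n)\le2^{-n}$. The sets $B_n=\bigcup_{k\ge n}A_k$ decrease to a null set. So the continuous functions $x\mapsto P^x(B_n)$ decrease to $0$, uniformly by Dini's theorem.

The set where $dP^x/d\mu_0>N$ has $\mu_0$-measure at most $1/N$. Hence for every $\theta>0$, Assumption 1 holds with $V=1$ and $\mu=N\mu_0$ for large $N$. Apply Theorem 2.3 and Proposition 2.4, noting that the norm in the latter vanishes only if the stationary chain is i.i.d. ∎

### 7.3 Proofs of Theorems 2.6 and 2.8

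*Proof of Theorem 2.6.* Take compact sets $o\in L_1\subset L_2\subset\cdots$ such that every compact set lies in one of them. Let $\lambda_n$ decrease strictly to $\lambda$. Choose metrics $\bar\rho_n$ as in the statement, with $W\bar\rho_n\le\bar\lambda_n\bar\rho_n$ and $\bar\lambda_n<\lambda_n$.

The function $\phi_n=\min_{z\in L_n}\bar\rho_n(\cdot,z)$ is lower semicontinuous and vanishes exactly on $L_n$. Put $\sigma_n(x,y)=|\phi_n(x)-\phi_n(y)|\le\bar\rho_n(x,y)$. Lemma 7.2(a) gives $\rho_n=\sigma_n+\lambda_n^{-1}W\rho_n$, bounded on compact sets. Thus
$$W\rho_n\le\lambda_n\rho_n,\qquad\text{with equality on }L_n\times L_n.\tag{6}$$

*Step 1: normalisation.* Let $\Lambda=\max(\lambda_1,1)$ and $f=\rho_n(o,\cdot)\wedge M$. We have $Pf\le M$, and $Pf(x)\le Pf(o)+\lambda_n\rho_n(o,x)$ by (6). Together these give $Pf\le Pf(o)+\Lambda f$. Iterating,
$$\mu_m(f)\le C_m\,Pf(o),\qquad C_m=m^2\Lambda^m.\tag{7}$$

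Take $m$ and $g$ from Assumption 2(b) for the set $\{o\}$, and a compact $L'$ outside which $g\le1/(2C_m)$. As $f(o)=0$,
$$Pf(o)\le\mu_m(gf)\le m\|g\|_\infty\sup_{L'}\rho_n(o,\cdot)+\tfrac12Pf(o).$$
Letting $M\to\infty$, we see that $N_n=P^o(\rho_n(o,\cdot))$ is finite. By (7), $\mu_m(\rho_n(o,\cdot))\le C_mN_n$ for all $m$. Since $\rho_n(o,\cdot)\ge\phi_n>0$ outside $L_n$, Assumption 2(a) gives $N_n>0$.

Put $u_n=\rho_n/N_n$ and $f_n=u_n(o,\cdot)$. Then
$$Pf_n(o)=1,\qquad\mu_m(f_n)\le C_m\quad\text{for all }m,n.\tag{8}$$

*Step 2: condition (i) of Lemma 7.3.* Let $L$ be compact, with $a,m,g$ from Assumption 2(b). For $x\in L\subset L_n$, the relations (6), (1) and (8) give
$$\lambda f_n(x)\le Pf_n(x)+1\le af_n(x)+C_m\|g\|_\infty+1.$$
As $a<\lambda$, the sequence $(f_n)$ is uniformly bounded on each compact set. Define
$$\tau_L(M)=\sup_n\sup_{x\in L}P^x(f_n\mathbf 1_{\{f_n>M\}}).$$
If $L'\supset L$ is compact and $M\ge\sup_n\sup_{L'}f_n$, then $\tau_L(M)\le C_m\sup_{E\setminus L'}g$. So $\tau_L(M)\to0$ as $M\to\infty$.

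*Step 3: condition (ii).* For $x\in L$ let $a(x)=a\wedge P^x(\{x\})$ and $K^x=P^x-a(x)\delta_x$, so that $K^x\le g\mu_m$. Partition $L$ so that
$$|a(x)-a(y)|+|K^x-K^y|(E)\le\eta$$
within each cell. For $x,y$ in one cell, put mass $a(x)\wedge a(y)$ at $(x,y)$ and put $K^x\wedge K^y$ on the diagonal. Couple the rest, of mass at most $\eta$, arbitrarily. If $L\subset L_n$, then (6) and (2) yield
$$\lambda u_n(x,y)\le Wu_n(x,y)\le a\,u_n(x,y)+2M\eta+2\tau_L(M).$$
Choosing first $M$ large and then $\eta$ small, we make the $u_n$-diameter of each cell at most $\varepsilon$ for all large $n$. Do this for each $L=L_k$ and keep the traces of the cells on $L_k\setminus L_{k-1}$, where $L_0=\emptyset$. This proves (ii).

Lemma 7.3 and (6) give a limit $u$ with $Wu=\lambda u$, and $u$ is bounded on compact sets by Step 2. Uniform integrability and (8) give $P^o(u(o,\cdot))=1$, so $u\ne0$. By Fatou's lemma the bound $\tau_L(M)$ also holds for $u(o,\cdot)$. So Lemma 7.4 applies if $P$ is strong Feller. ∎

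*Proof of Theorem 2.8.* By (3), every $\rho\in\mathcal M$ with $\rho\le d$ satisfies $W\rho\le(\theta+C\|\rho\|_\infty)d$. In particular $r=\lambda_*(d)$ is finite. For $u_n$ as in (4) we obtain
$$1\le\varepsilon_n+(\theta+C\|u_n\|_\infty)/\lambda_n,$$
so $\liminf\|u_n\|_\infty>0$. Since $u_n\le d$, a subsequence converges uniformly to a continuous pseudo-metric $u\ne0$. As $W$ is non-expansive, $Wu=ru$. ∎

### 7.4 Proof of Theorem 5.1

Let $h_n=2^{-n}$, and write $e^{-\kappa_nh_n}$ for the value $\lambda_*$ of the kernel $P_{h_n}$. From $T_{2h}\le T_h^2$ we get $0\le\kappa_{n+1}\le\kappa_n$, and $\kappa_0<\infty$ by assumption. Let $\kappa=\lim\kappa_n$. A metric $\rho'$ as in the statement gives $\kappa'\le\kappa_n$ for all $n$, which proves the last claim.

By Corollary 2.5 there are continuous pseudo-metrics $\rho_n$ with $\|\rho_n\|_\infty=1$ and $T_{h_n}\rho_n=e^{-\kappa_nh_n}\rho_n$. The co-adapted coupling gives
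$$e^{-\kappa_n}\rho_n(x,y)=T_{h_n}^{2^n}\rho_n(x,y)\le\mathbb E\rho_n(X_1,Y_1)\le\omega(d(x,y)).$$
So $(\rho_n)$ is equicontinuous, and a subsequence converges uniformly to a pseudo-metric $\rho$ with $\|\rho\|_\infty=1$. The functions $\rho(x,\cdot)$ form a compact subset of $C(E)$, so strong continuity gives
$$\gamma(s):=\|T_s\rho-\rho\|_\infty\le2\sup_xP_s^x(\rho(x,\cdot))\to0\qquad(s\to0).$$

Fix $t$ and write $t=k_nh_n+s_n$ with $0\le s_n<h_n$. By non-expansiveness,
$$\big\|T_{h_n}^{k_n}T_{s_n}\rho-e^{-\kappa_nk_nh_n}\rho_n\big\|_\infty\le\gamma(s_n)+\|\rho-\rho_n\|_\infty .$$
Hence $T_{h_n}^{k_n}T_{s_n}\rho\to e^{-\kappa t}\rho$ along the subsequence. Each of these terms lies between $T_t\rho$ and $S_t\rho$, so
$$T_t\rho\le e^{-\kappa t}\rho\le S_t\rho\qquad\text{for all }t\ge0.$$
Applying the first inequality to each factor in the definition of $S_t$ gives $S_t\rho\le e^{-\kappa t}\rho$. ∎
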